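# A short proof that the Hahn–Banach theorem for $\ell^1$ is equivalent to weak Kőnig's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brattka and Sorg proved that the Hahn–Banach extension problem for $\ell^1$ is Weihrauch equivalent to weak Kőnig's lemma. We give a short, self-contained proof. To separate two disjoint enumerated sets, prescribe the values $+1$ and $-1$ on the corresponding unit vectors and extend. A second short construction shows that the full complexity already occurs on one fixed located subspace. The same idea gives the equivalence of the one-step theorem with the intermediate value theorem.

## 1. Introduction

### The problem

We work in the real space $\ell^1$, with unit vectors $e_n$ and the usual Cauchy representation. As in [5], a closed subspace $A$ is given by a dense sequence $(a_j)$ in $A$. A functional $f:A\to\mathbb R$ is given by an oracle program that computes $f(x)$ from any $\ell^1$-name of a point $x\in A$.

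- $\mathsf{HBT}_{\ell^1}$: given $A$ and a linear $f:A\to\mathbb R$ of norm $1$, find a linear extension $g:\ell^1\to\mathbb R$ of norm $1$.
- $\mathsf{WKL}$: given an infinite binary tree, find an infinite path.

We write $\mathsf F\le_W\mathsf G$ if $\mathsf F$ can be solved by one call to $\mathsf G$, with computable pre- and post-processing. The induced equivalence is $\equiv_W$.

**Theorem 1** (Brattka and Sorg [5]). $\mathsf{HBT}_{\ell^1}\equiv_W\mathsf{WKL}$.

**The norm convention.** The normalization $\|f\|=1$ is that of [1, 7]. More generally, one may supply a real $M>0$ with $\|f\|\le M$, for instance $M=\|f\|$, and ask for $\|g\|\le M$. Our proofs cover this version too. The lower bounds use only functionals of norm exactly $1$, and the upper bounds assume only $\|f\|\le1$, so they apply to $f/M$.

The definition displayed in [5] asks for $\|g\|\le\|f\|$ without supplying $\|f\|$. The upper-bound proof there divides by a bound $M$ and yields $\|g\|\le M$, which is the version just described. Our lower bounds also hold for the displayed definition. However, Section 6 shows that the upper bound is false if that definition is read literally. The theorem must therefore be understood with a convention such as those above.

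### Previous work

Metakides, Nerode and Shore [9] constructed a computable functional with no computable norm-preserving extension. Brown and Simpson [6] showed that the separable Hahn–Banach theorem is equivalent to weak Kőnig's lemma in reverse mathematics. Building on Brattka [1], Gherardi and Marcone [7] proved the Weihrauch equivalence when the Banach space is part of the input.

Brattka and Sorg [5] showed that the fixed space $\ell^1$ suffices. Theirs is the only earlier proof of Theorem 1 known to me.

- Their lower bound starts from the instance-dependent Banach spaces $X_{p,q}$ of [7] and the analysis of norm-preserving extensions on them. It constructs isometries $X_{p,q}\to\ell^1$ and inverts them by a uniform computable inverse mapping theorem.
- Two further propositions show that the degree does not change if $A$ is *located*, that is, given by its distance function $d_A$.
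- Their upper bound iterates the one-step extension theorem and uses the closure of $\mathsf{WKL}$ under infinite loops.

### What is new

1. The lower bound in Theorem 1 is proved in a few lines with a coordinate subspace of $\ell^1$ (Section 3). It needs no auxiliary space, renorming, isometry or inverse mapping theorem.
2. The located version is proved in a stronger form, with one subspace that does not depend on the instance (Theorem 2).
3. The lower bound for the one-step theorem, the second main result of [5], is proved with one fixed hyperplane (Theorem 3).
4. The norm convention is shown to be necessary (Proposition 4).

Our upper bound in Theorem 1 is the compactness argument of [1, 7]. It becomes elementary for $\ell^1$, whose dual ball is the cube $[-1,1]^{\mathbb N}$. Reducing from the separation problem follows [6, 7]. The general idea of forcing a sign by a norm constraint, used in Section 4, appears in [8, 9]. We do not treat the finite-dimensional results of [5].

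## 2. Three standard facts

The bounded linear functionals on $\ell^1$ are the maps
$$g_w(x)=\sum_n w_nx_n\qquad(w\in\ell^\infty),$$
and $\|g_w\|=\|w\|_\infty$. Apart from this and the classical Hahn–Banach theorem, the proof of Theorem 1 uses only the following facts.

**(A)** *A $C$-Lipschitz function $f:A\to\mathbb R$ can be computed from $C>0$, a dense sequence $(a_j)$ in $A$, and the values $f(a_j)$.*

Given $x\in A$ and $\varepsilon>0$, search for $j$ with $\|x-a_j\|<\varepsilon/C$. Then $|f(x)-f(a_j)|<\varepsilon$. In particular, using the finitely supported rational vectors, we can compute $g_w$ from $w$ and a bound on $\|w\|_\infty$.

The separation problem $\mathsf{SEP}$ is the following. Given $p,q:\mathbb N\to\mathbb N$ with disjoint ranges $P,Q$, find the characteristic function of a *separator*, that is, a set $B$ with $P\subseteq B$ and $B\cap Q=\varnothing$.

**(B)** *A separator can be computed from any real sequence $(t_n)$ that equals $1$ on $P$ and $-1$ on $Q$.*

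Compute rationals $r_n$ with $|r_n-t_n|<1$ and take $B=\{n:r_n>0\}$.

**(C)** $\mathsf{WKL}\le_W\mathsf{SEP}$ (see [7]).

We recall the proof. Given an infinite tree $T$, enumerate a string $\sigma$ into $P$ if some level of $T$ contains an extension of $\sigma1$ but none of $\sigma0$. Define $Q$ with $0$ and $1$ exchanged. These sets are disjoint because $T$ is a tree. Add a different dummy element to each, so that both are nonempty.

Given a separator $B$, start at the root, and repeatedly append $1$ if the current string lies in $B$ and $0$ otherwise. If only one child of the current string has infinitely many extensions in $T$, this rule chooses that child. So it produces a path through $T$.

## 3. Proof of Theorem 1

**Lower bound.** By (C), it suffices to solve an instance $(p,q)$ of $\mathsf{SEP}$. Put
$$A=\{x\in\ell^1: x_n=0\text{ for all }n\notin P\cup Q\},\qquad f(x)=\sum_{n\in P}x_n-\sum_{n\in Q}x_n\quad(x\in A).$$
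Since $P$ and $Q$ are disjoint and nonempty, $\|f\|=1$.

The rational linear combinations of the vectors $e_{p(k)}$ and $e_{q(k)}$ form a dense sequence in $A$. On this sequence we compute $f$ by linearity from $f(e_{p(k)})=1$ and $f(e_{q(k)})=-1$. By (A), the instance $(f,A)$ is computable from $(p,q)$.

If $g$ is any extension of $f$, then $t_n=g(e_n)$ equals $1$ on $P$ and $-1$ on $Q$. By (B), we obtain a separator.

**Upper bound.** Let $(f,A)$ be given, with $\|f\|\le1$ and dense sequence $(a_j)$. Fix a computable bijection $\langle\cdot,\cdot\rangle:\mathbb N^2\to\mathbb N$. The formula
$$w(z)_n=\sum_{k=0}^\infty(-1)^{z(\langle n,k\rangle)}\,2^{-k-1}$$
defines a computable surjection $z\mapsto w(z)$ from $2^{\mathbb N}$ onto $[-1,1]^{\mathbb N}$. Thus $g_{w(z)}$ ranges over all functionals of norm at most $1$. By (A), it is computable from $z$.

The functional $g_{w(z)}$ fails to extend $f$ exactly when $g_{w(z)}(a_j)\ne f(a_j)$ for some $j$. Inequality of reals is semidecidable. So there is a machine, with the name of $(f,A)$ as oracle, that reads $z$ from left to right and halts exactly when $g_{w(z)}$ fails to extend $f$.

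The first $m$ steps of this machine depend only on the first $m$ bits of $z$. Let $T$ be the set of strings $\sigma$ on which it does not halt within $|\sigma|$ steps. Then $T$ is a tree computable from the input, and its paths are exactly the $z$ for which $g_{w(z)}$ extends $f$.

By the classical Hahn–Banach theorem, $T$ has a path. Apply $\mathsf{WKL}$ to obtain a path $z$, and output $g_{w(z)}$. $\square$

## 4. One fixed located subspace

The coordinate subspace above need not have a distance function computable from $(p,q)$. For the located version, we put all the information into the functional instead.

Identify $\ell^1$ with $\ell^1(\mathbb N^2)$ by relabelling coordinates, and let $Z$ be the space of matrices with zero row sums:
$$Z=\Big\{x:\sum_k x_{n,k}=0\text{ for every }n\Big\}.$$
Each $x\in Z$ equals $\sum_{n,k}x_{n,k}(e_{n,k}-e_{n,0})$. So $Z$ is the closed span of the vectors $e_{n,k}-e_{n,0}$, and it has a computable dense sequence. Moreover,
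$$d_Z(x)=\sum_n\Big|\sum_k x_{n,k}\Big|.$$
Here $\ge$ is the triangle inequality, and equality is attained by subtracting each row sum from the first entry of its row. The function $d_Z$ is $1$-Lipschitz, so it is computable by (A).

**Theorem 2.** *The problem $\mathsf{HBT}_{\ell^1}$ remains equivalent to $\mathsf{WKL}$ when subspaces are given by their distance functions, and even when it is restricted to the single subspace $A=Z$.*

*Proof.* **Lower bound.** Given an instance $(p,q)$ of $\mathsf{SEP}$, define the integer matrix
$$u_{n,0}=0,\qquad u_{n,k+1}=\begin{cases}-2&\text{if }p(k)=n,\\ \phantom{-}2&\text{if }q(k)=n,\\ \phantom{-}0&\text{otherwise.}\end{cases}$$
Let $f=g_u|_Z$. By (A), it is computable from $(p,q)$.

A functional $g_w$ extends $f$ exactly when $w-u$ is constant along each row, that is, when $w_{n,k}=u_{n,k}+t_n$ with $t_n=g_w(e_{n,0})$. The set of entries in row $n$ of $w$ is then
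$$\{t_n,\,t_n-2\}\ \text{ if }n\in P,\qquad\{t_n,\,t_n+2\}\ \text{ if }n\in Q,\qquad\{t_n\}\ \text{ otherwise.}$$
Hence $\|w\|_\infty\le1$ exactly when $t_n=1$ on $P$, $t_n=-1$ on $Q$, and $|t_n|\le1$ elsewhere.

Such sequences $(t_n)$ exist, so $\|f\|\le1$. Since $f(e_{p(0),0}-e_{p(0),1})=2$, we have $\|f\|=1$. By (B), every extension of norm $1$ yields a separator.

**Upper bound.** Section 3 applies, because a dense sequence in $A$ can be computed from $d_A$. This is standard [4], and we recall the argument. Enumerate all pairs $(s,m)$ such that $s$ is a finitely supported rational vector and $d_A(s)<2^{-m}$. For each pair, put $s_m=s$ and search successively for such vectors $s_{i+1}$, $i\ge m$, with
$$\|s_{i+1}-s_i\|<2^{-i}\quad\text{and}\quad d_A(s_{i+1})<2^{-i-1}.$$
Each search succeeds because $d_A(s_i)<2^{-i}$. The sequence converges effectively to a point of $A$ within $2^{1-m}$ of $s$. These limits are dense in $A$. $\square$

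Taking $P$ and $Q$ to be computably inseparable c.e. sets gives a computable functional of norm $1$ on $Z$ with no computable extension of norm $1$. This is the final corollary of [5], now with an explicit subspace.

## 5. The one-step theorem

In the one-step problem $\mathsf{HBT}^1_{\ell^1}$, a vector $x$ is also given, and the extension is required only on $A+\mathbb Rx$.

Let $\mathsf{CC}$ be the problem of finding a point in the intersection of a given nested sequence of nonempty intervals $[\alpha_k,\beta_k]\subseteq[0,1]$. Let $\mathsf{IVT}$ be the problem of finding a zero of a continuous $h:[0,1]\to\mathbb R$ with $h(0)h(1)<0$. Brattka and Gherardi proved that $\mathsf{CC}\equiv_W\mathsf{IVT}$ [3, Proposition 3.6 and Theorem 6.2].

We use the hyperplane
$$H=\Big\{y\in\ell^1:\sum_{k\ge1}y_k=0\Big\}.$$
It is the closed span of $e_0$ and the vectors $e_k-e_1$ for $k\ge2$. Its distance function $d_H(y)=|\sum_{k\ge1}y_k|$ is computable, and $H+\mathbb Re_1=\ell^1$. If $u\in\ell^\infty$ and $u_1=0$, then the bounded extensions of $g_u|_H$ are exactly the $g_w$ with
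$$w=u+t\,(0,1,1,1,\dots),\qquad t=g_w(e_1)\in\mathbb R.\tag{1}$$

**Theorem 3.** *$\mathsf{HBT}^1_{\ell^1}\equiv_W\mathsf{IVT}$, even when the problem is restricted to $A=H$ and $x=e_1$.*

*Proof.* **Lower bound.** Given an instance of $\mathsf{CC}$, let $f=g_u|_H$, where
$$u=(1,\ 0,\ -1-\alpha_0,\ 1-\beta_0,\ -1-\alpha_1,\ 1-\beta_1,\ \dots).$$
Since $\|u\|_\infty\le2$, fact (A) computes $f$. In (1), the condition $\|w\|_\infty\le1$ says that
$$|t|\le1,\qquad\alpha_k\le t\le\alpha_k+2,\qquad\beta_k-2\le t\le\beta_k\qquad\text{for all }k.$$
As $\alpha_k,\beta_k\in[0,1]$, this is equivalent to $t\in\bigcap_k[\alpha_k,\beta_k]$. Such $t$ exist and $f(e_0)=1$, so $\|f\|=1$. For any extension $g$ of norm $1$, the number $g(e_1)$ solves the instance.

**Upper bound** (as in [5]). Let $\|f\|\le1$. The classical one-step extension lemma says that $f$ has an extension $g$ to $A+\mathbb Rx$ with $\|g\|\le1$, and that the possible values $t=g(x)$ are exactly those with
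$$|t-f(a)|\le\|x-a\|\qquad\text{for all }a\in A.$$
By continuity, it suffices to impose this for $a=a_j$. This gives a computable sequence of compact intervals with a common point. After taking finite intersections and rescaling into $[0,1]$, one call to $\mathsf{CC}$ finds such a point $t$.

We then know $g(a_j+rx)=f(a_j)+rt$ for all $j$ and all $r\in\mathbb Q$. These points are dense in $A+\mathbb Rx$, so (A) computes $g$. $\square$

## 6. Why a norm convention is needed

This section is not used in the proofs above.

**Proposition 4.** *Consider the problem of finding a linear extension $g:\ell^1\to\mathbb R$ with $\|g\|\le\|f\|$, given only $(f,A)$ with $0<\|f\|<\infty$. This problem is not Weihrauch reducible to $\mathsf{WKL}$, even for $A=H$.*

*Proof.* Given $b\in2^{\mathbb N}$, use (A) to compute $f=g_u|_H$ for
$$u=(0,\ 0,\ 2,\ 4b_0,\ 4b_1,\ \dots).$$
By the classical Hahn–Banach theorem, the norm-preserving extensions are those that minimize $\|w\|_\infty$ in (1).

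- If $b$ is identically zero, then $\|w\|_\infty=\max(|t|,|t+2|)$. Its minimum is $1$, attained only at $t=-1$.
- Otherwise, $\|w\|_\infty=\max(|t|,|t+4|)$. Its minimum is $2$, attained only at $t=-2$.

So $g(e_1)$ decides whether $b$ is identically zero. This decision is a discontinuous single-valued function $2^{\mathbb N}\to\{0,1\}$. But every single-valued function between computable metric spaces that reduces to $\mathsf{WKL}$ is computable, and hence continuous [2, Section 8]. $\square$

Since $H+\mathbb Re_1=\ell^1$ and $\mathsf{IVT}\le_W\mathsf{WKL}$, the same example shows that Theorem 3 needs the convention as well.
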